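\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Cst}{$C^*$-algebra}
\newcommand{\mul}{\mathcal{M}(A)}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\emb}{\sqsubseteq}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\de}{\partial_e}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}

\begin{document}
\title[Extremal richness and comparison]{Extremal richness of corona algebras and comparison in simple \boldmath$C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the corona algebra of a simple, separable, nonunital \Cst\ of stable rank one is extremally rich, with no assumption on real rank or perforation. Two conditions on the infinite extremal quasitraces are involved, together with a comparison property relative to the scale. For stable algebras the assumption on the stable rank is removed as well: the corona of a simple, separable, stable \Cst\ is extremally rich exactly when the algebra is elementary, or purely infinite, or has strict comparison and a unique quasitrace up to scalars.
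\end{abstract}

\maketitle

\section*{Introduction}

Extremal richness, due to Brown and Pedersen \cite{BP}, is a version of stable rank one that makes room for infinite algebras. For a prime unital \Cst\ it says that the one-sided invertible elements are dense. A simple \Cst\ is extremally rich precisely when it is purely infinite or has stable rank one, and it is natural to ask which of these algebras pass the property on to their corona.

Larsen and Osaka \cite{LO} dealt with purely infinite algebras and with several classes of $AF$ algebras. The most general answer known to us is that of Perera \cite[Theorems 2.12 and 3.12]{Pe}. He considers a simple, separable, nonunital, nonelementary \Cst\ $A$ of stable rank one, and makes three further assumptions: $A$ has real rank zero, $\mul$ has real rank zero, and $V(A)$ is strictly unperforated. Then $\mul/A$ is extremally rich if and only if either no extremal quasitrace is infinite, or just one is and its complementary face is closed. Related properties of corona algebras have since been studied beyond real rank zero, under regularity assumptions. See \cite{KNZ2} for pure infiniteness, and \cite{LN} and the announcement in \cite[3.19]{NW} for real rank zero of the corona. Kaftal, Ng and Zhang \cite{KNZ1} showed that perforation changes the ideal structure of $\mul$.

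Here we remove all three assumptions. Let $h\in\Cu(A)$ be the class of a strictly positive element of $A$, and let $\wh x$ denote the rank of $x\in\Cu(A)$. Call a class thin if it corresponds to a hereditary subalgebra of $A\otimes\KK$ that is unital or has continuous scale. Theorem~\ref{main} says that, for $A$ simple, separable, nonunital, nonelementary and of stable rank one, $\mul/A$ is extremally rich if and only if:
\begin{itemize}
\item[(i)] at most one extremal quasitrace is infinite;
\item[(ii)] if $\tau$ is such a quasitrace, then $e+h=\theta+h$ for some thin $\theta$ and some $e$ with $\wh e(\tau)=\infty$;
\item[(iii)] if $x$ is noncompact, $\wh x\le\wh y$ and $x+h\le y+h$, then $x\le y$.
\end{itemize}
Under strict comparison, (iii) is automatic and (i), (ii) reduce to Perera's criterion. That criterion is therefore valid for all stably finite $\mathcal Z$-stable algebras in our class, including the stably projectionless ones. It goes no further than strict comparison: whenever the latter fails, $A\otimes\KK$ has two hereditary subalgebras with the same continuous scale function, of which only one has an extremally rich corona (Corollary~\ref{sharp}).

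For stable algebras we also dispense with stable rank one. If $A$ is any simple separable \Cst, then the corona of $A\otimes\KK$ is extremally rich if and only if $A$ is elementary, or purely infinite, or has strict comparison and a unique quasitrace up to scalars (Theorem~\ref{stable}). Thus strict comparison and the dichotomy between stable rank one and pure infiniteness are consequences of extremal richness of the stable corona. We do not settle the case of nonstable algebras that are not themselves extremally rich.

As in \cite{Pe}, we factor out the smallest ideal of $\mul$ that properly contains $A$, and study projections in the quotient. Section 1 sets this up in terms of Hilbert modules, and Section 2 computes the monoid of projections when the stable rank is one. Section 3 contains the decomposition result through which extremal richness forces comparison. The two main theorems are proved in Sections 4 and 5. We end by showing that $\mul$ itself is extremally rich only in the elementary and purely infinite cases.

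\section{Notation and Preliminaries}

This section fixes our language for Hilbert modules and collects the known results that we use. Unless otherwise stated, \emph{$A$ is a simple, separable, nonelementary \Cst}.

A {\bf module} is a countably generated right Hilbert $A$-module. We write $\BB(E)$ and $\KK(E)$ for the adjointable and the compact operators on $E$, and $Q(E)=\BB(E)/\KK(E)$. Thus $Q(A)=\mul/A$. We call $E$ {\bf noncompact} if $Q(E)\ne0$. Every module is a direct summand of $H_A=\ell^2(A)$, with $E\oplus H_A\cong H_A$, and $E^\infty\cong H_A$ if $E\ne0$ (see \cite{La}). If $T\subseteq E$ is a closed submodule, we identify $\KK(T)$ with the hereditary subalgebra of those $k\in\KK(E)$ for which $k$ and $k^*$ have range in $T$.

We write $E\emb F$ if $E$ is isomorphic to a closed submodule of $F$, not necessarily complemented. This holds as soon as there is a bounded module map $v\colon E\to F$ that is {\bf bounded below}, meaning $\langle v\xi,v\xi\rangle\ge\delta\langle\xi,\xi\rangle$ for some $\delta>0$. (Take the polar decomposition of $vk$, with $k\in\KK(E)$ strictly positive.) For a normal $a\in\BB(E)$ and an open set $U$, let $\{a\in U\}$ be the closed span of the $f(a)E$ with $f\in C_0(U)$. Expressions such as $\{a>t\}$ have the corresponding meaning. By polar decomposition, $\{a\in U\cup V\}\emb\{a\in U\}\oplus\{a\in V\}$.

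Write $E'\Subset E$ if a positive contraction in $\KK(E)$ is the identity on the submodule $E'$. Each module has a class $[E]$ in the Cuntz semigroup $\Cu(A)$, and $[E]\le[F]$ if and only if $E'\emb F$ for all $E'\Subset E$ \cite{CEI}. Besides suprema and the relation $\ll$, we use two axioms that hold in every Cuntz semigroup \cite{RW,Ro}:
\begin{itemize}
\item[(O5)] if $x'\ll x\le y$, then $x'+z\le y\le x+z$ for some $z$;
\item[(O6)] if $x'\ll x\le y_1+\dots+y_n$, then $x'\le z_1+\dots+z_n$ for some $z_i\le x,y_i$.
\end{itemize}
A module $E$ is {\bf bounded} if for every $G\ne0$ there is $N$ with $E\emb G^N$. By simplicity, $E'$ is bounded whenever $E'\Subset E$. Every nonzero module contains infinitely many orthogonal nonzero submodules, and any two nonzero modules contain isomorphic nonzero submodules. Using separability, for each $\eps\ne0$ in $\Cu(A)$ we get nonzero classes $\eps_n$ such that
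\begin{equation}\label{eps}
\sum_n\eps_n\le\eps,\quad \sum_{n>m}\eps_n\le\eps_m,\quad\text{and each $x\ne0$ dominates some $\eps_m$}
\end{equation}
(see \cite[Sections 2 and 3]{KNZ1}). A sequence in $\Cu(A)$ is {\bf null} if it is eventually below any given nonzero class.

Let $K$ be the Choquet simplex, possibly empty, of densely finite lower semicontinuous $2$-quasitraces, normalized at a fixed nonzero positive element of the Pedersen ideal. The {\bf rank} of $x\in\Cu(A)$ is the lower semicontinuous affine function $\wh x(\tau)=d_\tau(x)$ on $K$. Two ranks that agree on the extreme boundary $\de K$ are equal \cite[Lemma 3.4]{Pe}. Put $h=[A]$. The function $\wh h$ is the {\bf scale function}, and $\tau$ is {\bf infinite} if $\wh h(\tau)=\infty$.

When $K\ne\emptyset$, {\bf strict comparison} means that $x\le y$ whenever $\wh x<\wh y$ at every point of $K$. Equivalently, $x\le y$ whenever $x$ is noncompact and $\wh x\le\wh y$. The link between the two forms is that, if $x$ is noncompact and $x'\ll x$, then $x'+t\ll x$ for some $t\ne0$.

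\begin{theor}\label{known}
Suppose that $A$ has stable rank one. Then $K\ne\emptyset$, and:
\begin{itemize}
\item[(a)] {\rm\cite{CEI}} $[E]\le[F]$ if and only if $E\emb F$, and $[E]=[F]$ if and only if $E\cong F$.
\item[(b)] {\rm\cite[Theorem 4.3]{RW}} If $x+z\le y+z'$ and $z'\ll z$, then $x\le y$.
\item[(c)] {\rm\cite{APRT2}} Infima exist in $\Cu(A)$, and $(x\wedge y)+z=(x+z)\wedge(y+z)$.
\item[(d)] {\rm\cite{APRT1,APRT2}} $\wh{x\wedge y}(\tau)=\min\{\wh x(\tau),\wh y(\tau)\}$ for $\tau\in\de K$.
\item[(e)] {\rm\cite{APRT2}} Every lower semicontinuous affine map $K\to(0,\infty]$ is a rank.\qed
\end{itemize}
\end{theor}

There is a smallest closed ideal $L$ of $\BB(H_A)$ properly containing $\KK(H_A)$, and $L/\KK(H_A)$ is purely infinite simple \cite{Lin1,KNZ1}. In particular every $Q(E)$ is prime. Put $D=\BB(H_A)/L$. If $E\cong PH_A$ for a projection $P$, we set $L(E)=PLP$ and $D(E)=\BB(E)/L(E)$. We denote by $\ol E$ the class of the image of $P$ in the Murray--von Neumann monoid $V(D)$, which carries its algebraic preorder. We write $E\preccurlyeq F$ if $1-v^*v$ is compact for some $v\in\BB(E,F)$. This is subequivalence of the corresponding projections in $Q(H_A)$.

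\begin{defi}
A {\bf tail} of $E$ is a submodule $\{a<\delta\}$, where $a\in\KK(E)$ is strictly positive and $\delta>0$. We say that $E$ is {\bf thin} if, for each nonzero $\eps\in\Cu(A)$, some tail of $E$ has class at most $\eps$.
\end{defi}

Thus $E$ is thin exactly when $Q(E)=0$ or $\KK(E)$ has continuous scale in the sense of Lin \cite{Lin1}. If $E$ is thin and $\eps\ne0$, then $[E]\le x'+\eps$ for some $x'\ll[E]$. Hence thin modules have finite, continuous rank. If the $E_n$ are thin and $[E_n]\le\eps_n$, with $\eps_n$ as in \eqref{eps}, then $\bigoplus_nE_n$ is thin.

\begin{lem}\label{tails}
\begin{itemize}
\item[(a)] Let $E\preccurlyeq F$, let $F'$ be a tail of $F$, and let $a\in\KK(E)$ be strictly positive. Then $\{a<\delta\}\emb F'$ for all small $\delta$.
\item[(b)] If $\ol E\le\ol F$, then $E\preccurlyeq F\oplus G$ for every noncompact $G$. So for each $\eps\ne0$, some tail of $E$ has class at most $[F]+\eps$.
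\item[(c)] $E$ is thin if and only if $\ol E=0$. In that case $Q(E)$ is zero or purely infinite simple.
\end{itemize}
\end{lem}
\begin{proof}
(a) Write $F'=\{b<\eta\}$, let $v$ witness $E\preccurlyeq F$, and put $v'=(1-b/\eta)_+v$. Then $v'$ has range in $F'$ and $1-v'^*v'$ is compact. The norm of a compact operator on $\{a<\delta\}$ tends to zero with $\delta$, so $v'$ is bounded below there for small $\delta$.

(b) Take a contraction $v\in\BB(E,F)$ with $1-v^*v\in L(E)$. The ideal $L/\KK(H_A)$ is essential and purely infinite simple, so its positive elements are Cuntz subequivalent to every nonzero projection of $Q(H_A)$. Hence $v^*v+b^*b$ is invertible in $Q(E)$ for some $b\in\BB(E,G)$. The second assertion follows from (a), on taking $G$ with $[G]\le\eps$.

(c) For noncompact $E$, we have $\ol E=0$ exactly when $Q(E)$ is simple. By \cite{Lin2} this is equivalent to continuity of the scale of $\KK(E)$.
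\end{proof}

In particular, finite sums and direct summands of thin modules are thin. Also, by (a), every tail of $\bigoplus_nE_n$ contains a copy of $\bigoplus_{n\ge m}E_n$ for some $m$.

A unital \Cst\ is {\bf isometrically rich} if its one-sided invertible elements are dense. We allow the zero algebra. The next facts belong to the theory of Brown and Pedersen \cite{BP,BP2}, and we include the short arguments.

\begin{lem}\label{iso}
Let $B$ be isometrically rich.
\begin{itemize}
\item[(a)] Corners and quotients of $B$ are isometrically rich. If $B/I$ is infinite, then $B$ has an isometry that is not unitary modulo $I$.
\item[(b)] If $B/I$ and $B/J$ are both infinite, then $I+J\ne B$.
\item[(c)] If a nonzero projection $p\in B$ has a properly infinite multiple, then $p$ is properly infinite and $pBp$ has a unique maximal ideal.
\item[(d)] If $[1]=f+g=f+k$ in $V(B)$, then $g\le k$ or $k\le g$.
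\end{itemize}
Conversely, a unital \Cst\ of real rank zero satisfying {\rm(d)} is isometrically rich.
\end{lem}
\begin{proof}
For $x\in pBp$, approximate $x+1-p$ by a one-sided invertible element and take its Schur complement. This deals with corners, and quotients are clear. Next, an element close to a proper isometry is not right invertible. Approximating a lift of such an isometry gives the rest of (a). Approximating a lift of $(s,t^*)\in B/I\oplus B/J$, with $s,t$ proper isometries, gives (b).

A finite isometrically rich algebra has stable rank one, so is stably finite. In (c), every nonzero quotient of $pBp$ is therefore infinite. Now apply \cite[Corollary 3.15]{KR} and (b).

For (d), take a partial isometry $v$ such that $p=v^*v$ and $q=vv^*$ have complements of classes $g$ and $k$. If $y$ is one-sided invertible and close to $v$, then $qyp$ is invertible from $p$ to $q$. Its Schur complement is one-sided invertible from $1-p$ to $1-q$.

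For the converse, let $x\in B$ and $\delta>0$. Choose a projection $p$ in the hereditary subalgebra generated by $(|x|-\delta)_+$ with $\|x(1-p)\|\le2\delta$. Then $xp=v|xp|$ with $v\in B$ and $v^*v=p$. By (d) there is a partial isometry $r\in(1-vv^*)B(1-p)$ with $r^*r=1-p$ or $rr^*=1-vv^*$. The element $xp+\delta r$ is one-sided invertible.
\end{proof}

\begin{lem}\label{reduce}
$Q(E)$ is extremally rich if and only if $D(E)$ is isometrically rich.
\end{lem}
\begin{proof}
If the prime algebra $Q(E)$ is extremally rich, it is isometrically rich, and so is $D(E)$. Conversely, let $D(E)$ be isometrically rich. The defect projections of an extreme point of its unit ball are comparable by Lemma~\ref{iso}(d), and they generate orthogonal ideals, so one of them vanishes. We may now apply \cite[Theorem 3.6]{LO}: an algebra with an essential purely infinite simple ideal is extremally rich if the quotient is extremally rich and has only isometries and co-isometries as extreme points.
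\end{proof}

\section{Projections modulo the minimal ideal}

\emph{Throughout this section $A$ has stable rank one.} Our purpose is to compute $V(D)$, which will replace the description of $V(\mul)$ used in \cite{Pe}. We first produce many thin modules; compare the tracial statement in \cite{Fu}. Let $\mathcal U$ be the group of unitaries in $1+\KK(H_A)$, and let $J_0=\{e^{2\pi it}:1/3<t<2/3\}$.

\begin{lem}\label{generic}
The module $\{u\in J_0\}$ is thin for a dense set of $u\in\mathcal U$.
\end{lem}
\begin{proof}
Let $B$ be unital with stable rank one. We claim that the unitaries $u\in M_N(B)$ for which the corner of $1-u$ on the indices $2,\dots,N$ is invertible are dense in the unitary group. There is nothing to prove for $N=1$. For $N\ge2$, perturb the last column of $u$ so that its first entry is invertible, and normalize it. The result is the last column of a nearby unitary, so we may assume $\|u_{NN}\|<1$. Write
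\[
u=\begin{pmatrix}\alpha&\beta\\ \gamma&u_{NN}\end{pmatrix},\qquad t=(1-u_{NN})^{-1}\gamma,\qquad s=\alpha+\beta t .
\]
As $u\binom1t=\binom st$, the element $s\in M_{N-1}(B)$ is an isometry, hence a unitary. Moreover $1-s$ is the Schur complement of $1-u_{NN}$ in $1-u$. Replacing $u$ by $(w\oplus1)u$, with $w$ unitary, replaces $s$ by $ws$. The claim follows by induction.

Fix $\lambda\ne1$ on the circle and a nonzero module $G$. Let $\mathcal O$ be the set of $u\in\mathcal U$ such that $\{u\in J\}\emb G$ for some open arc $J\ni\lambda$. Suppose that $\ol{J'}\subseteq J$, and that $f\in C_0(J)$ equals $1$ on $J'$. Then $f(u)$ is bounded below on $\{u'\in J'\}$ for $u'$ close to $u$. Thus $\mathcal O$ is open.

To see that $\mathcal O$ is dense, identify $H_A$ with $G^\infty$ and put $B=\KK(G)+\mathbb C1$. It suffices to approximate unitaries $u\in1+M_N(\KK(G))$. By the claim, applied to $\ol\lambda u$, there is a nearby unitary $u'\in M_N(B)$ for which the corner of $\lambda-u'$ on $2,\dots,N$ is invertible. Extend $u'$ by the identity. The first coordinate is bounded below on $\{u'\in J\}$ for a small arc $J\ni\lambda$. The spectrum of $u'$ in $Q(H_A)$ lies in a small arc around $1$. Collapsing that arc by functional calculus gives an element of $\mathcal O$ close to $u$.

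Let $\lambda$ run over the endpoints of $J_0$, and $[G]$ over a sequence as in \eqref{eps}. By Baire's theorem the sets $\mathcal O$ have dense intersection. For $u$ in the intersection $\{u\in J_0\}$ is thin, since it has tails supported arbitrarily close to the endpoints of $J_0$.
\end{proof}

By Theorem~\ref{known}(a) we may speak of thin classes, and write $\ol x\in V(D)$ for $x\in\Cu(A)$. Parts (b) and (c) of the next lemma are close to the results of Thiel and Vilalta on elements with thin boundary \cite[Section 6]{TV}.

\begin{lem}\label{thin}
\begin{itemize}
\item[(a)] If $x'\ll x$, there is a thin $\theta$ with $x'\le\theta\ll x$. Each nonzero class dominates a thin class $\sum_n\theta_n$ with every $\theta_n$ thin and noncompact.
\item[(b)] If $\theta$ is thin and $x+\theta\le y+\theta$, then $x\le y+\eps$ for every $\eps\ne0$.
\item[(c)] If $\theta\le y$, with $\theta$ thin, and $\eps$ is noncompact, then $y+\eps=\theta+r$ for some $r$.
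\end{itemize}
\end{lem}
\begin{proof}
(a) Choose $a\in\KK(H_A)_+$ representing $x$, and $\delta>0$ with $x'\le[\{a>2\delta\}]$. Let $f$ increase from $0$ on $[0,\delta]$ to $1/2$ on $[2\delta,\infty)$, and put $u=e^{2\pi if(a)}$. For $u'\in\mathcal U$ close to $u$, the argument for openness above gives $\{a>2\delta\}\emb\{u'\in J_0\}\emb\{a>\delta\}$. Lemma~\ref{generic} now gives $\theta$. For the second assertion, choose nonzero thin classes below the $\eps_n$ of \eqref{eps}, and divide them into infinitely many infinite families.

(b) There is $\theta'\ll\theta$ with $\theta\le\theta'+\eps$. Apply Theorem~\ref{known}(b).

(c) Let $\iota\colon\Theta\to Y$ be an embedding representing $\theta\le y$, and let $[G]=\eps$. By Lemma~\ref{tails} there is a contraction $v\in\BB(\Theta,G)$ with $k=1-v^*v$ compact. The map $\iota k^{1/2}$ is compact, so $(\iota k^{1/2},v)\colon\Theta\to Y\oplus G$ is an adjointable isometry.
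\end{proof}

From now on $\psi\colon[0,1]\to[0,1]$ is the function that is $0$ on $[0,1/3]$, is $1$ on $[2/3,1]$, and is affine in between.

\begin{lem}\label{local}
Let $c\in\BB(T)$ be a positive contraction with $c-c^2$ compact, and let $\Theta$ be thin and noncompact. Then there are a positive contraction $c'\in\BB(\Theta)$ and $k\in\KK(T\oplus\Theta)$ such that $(c\oplus c')+k$ is a projection.
\end{lem}
\begin{proof}
Suppose first that $T$ is thin. If $Q(T)=0$, take $c'=0$ and $k=-c$. Otherwise let $\pi$ be the quotient map onto the purely infinite simple algebra $Q(T\oplus\Theta)$. By \cite{Cu} there is a nonzero proper subprojection $e'$ of $\pi(1_\Theta)$ with $[\pi(c)]+[e']=[\pi(1_T)]$ in $K_0$. Also by \cite{Cu}, the nontrivial projections $\pi(c)+e'$ and $\pi(1_T)$ are conjugate by a unitary in the identity component. This unitary lifts, so $\pi(c)+e'$ lifts to a projection. Let $c'$ be a positive contractive lift of $e'$.

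In general, regard $T$ as a submodule of $H_A$ and let $u=e^{2\pi ic}\in1+\KK(T)$, an element of $\mathcal U$. View functions on $[0,1]$ that vanish at both endpoints as functions on the circle. Let $\chi\colon[0,1]\to[0,1]$ be such a function, equal to $1$ on $[1/3,2/3]$, and put $\rho=\psi-\psi^2$. Choose $u'\in\mathcal U$ close to $u$ with $W=\{u'\in J_0\}$ thin, and let $a'=(\psi\chi)(u')$. The first case, applied to $a'|_W$, gives $c'$ and a self-adjoint contraction $k\in\KK(W\oplus\Theta)$ with
\begin{equation}\label{proj}
(a'\oplus c')k+k(a'\oplus c')+k^2-k=\rho(u')\oplus(c'-c'^2).
\end{equation}
Put $g=\chi(u)\oplus1$. Then $gkg\in\KK(T\oplus\Theta)$, and we set $q=(\psi(c)\oplus c')+gkg$. Since $\chi(u')\oplus1$ is a unit for $k$, each of the differences
\[
gkg-k,\qquad(\psi(c)\oplus c')gkg-(a'\oplus c')k,\qquad\rho(c)-\rho(u')
\]
tends to zero with $\|u-u'\|$, uniformly in $c'$ and $k$. By \eqref{proj}, $\|q^2-q\|<1/4$ if $u'$ is close enough to $u$. Modulo compact operators $q$ equals the projection $c\oplus c'$, and hence so does the spectral projection of $q$ for $(1/2,\infty)$.
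\end{proof}

We now remove the compactness assumption. The use of stable rank one to open a hole in a spectrum is inspired by Friis and R{\o}rdam \cite{FR}.

\begin{lem}\label{interp}
Let $c\in\BB(E)$ be a positive contraction. There are a thin module $\Theta$ and a projection $p\in\BB(E\oplus\Theta)$ such that $p-(c\oplus0)$ has range in $\{0<c<1\}\oplus\Theta$.
\end{lem}
\begin{proof}
Let $\Theta=\bigoplus_{n\ge1}\Theta_n$ be as in Lemma~\ref{thin}(a), and let $(\xi_i)$ be dense in $E$. Starting from $c_0=c\oplus0$, we construct positive contractions $c_n$ on $E\oplus\Theta$ such that, with $T_n=\{0<c_n<1\}$,
\begin{itemize}
\item $T_n\subseteq T_{n-1}$, and $c_n-c_{n-1}$ has range in $T_{n-1}\oplus\Theta_n$;
\item $\|\langle\eta,\xi_i\rangle\|\le2^{-n}\|\eta\|$ for $\eta\in T_n$ and $i\le n$.
\end{itemize}
The first condition implies that $T_n\subseteq E$ and that $c_n$ vanishes on $\Theta_m$ for $m>n$.

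Write $d=c_{n-1}$, $T=T_{n-1}$ and $u=e^{i\pi d}$. Factor $u^{-2}-1=f_1(d)f_2(d)$, where $f_1,f_2$ vanish at $0$ and $1$. If $(e_j)$ is an approximate unit of $\KK(E\oplus\Theta)$, the bounded sequence $y_j=1+f_1(d)e_jf_2(d)\in1+\KK(T)$ converges strictly to $u^{-2}$. Since $\KK(T)$ has stable rank one, we may perturb the $y_j$ to be invertible. As $|y_j|$ and $|y_j^*|$ tend strictly to $1$, the unitaries $w_j=uy_j|y_j|^{-1}$ tend strictly to $u^*$. Also $w_j-u\in\KK(T)$.

Let $w=w_j$ and $b=|\arg w|/\pi$, with the argument in $[-\pi,\pi]$. Then $b-d\in\KK(T)$, so $\psi(b)-d$ has range in $T$. We have
\[
\psi(b)-\psi(b)^2=g_+(w)+g_-(w),
\]
where $g_\pm\ge0$ is nonzero exactly on the arc $\pm(\pi/3,2\pi/3)$. Let $T^\pm\subseteq T$ be the closed range of $g_\pm(w)$. The spectrum of $u$ lies in the closed upper half circle, so $g_-(w)$ is compact. If $g$ equals $1$ on the support of $g_+$ and vanishes on the lower half circle, then $g(w_j)\to g(u^*)=0$ strictly. So for large $j$ the module $T^+$ satisfies the second condition above. Fix such a $j$.

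Apply Lemma~\ref{local} to $\psi(b)|_{T^-}$ and $\Theta_n$, obtaining $c'$ and $k\in\KK(T^-\oplus\Theta_n)$. Put $c_n=\psi(b)+c'+k$. Expanding the square gives $c_n-c_n^2=g_+(w)$. Hence $0\le c_n\le1$ and $T_n=T^+$, which completes the induction.

For $m>n$, the self-adjoint contraction $y=c_m-c_n$ has range in $T_n\oplus\bigoplus_{j>n}\Theta_j$. It therefore vanishes on $\Theta_1,\dots,\Theta_n$. For $i\le n$ we have $\|y\xi_i\|^2=\|\langle y^2\xi_i,\xi_i\rangle\|\le2^{-n}\|y\xi_i\|$. So $c_n$ converges strictly to some $p$. The same estimate shows that $c_n-c_n^2\to0$ strictly, and thus $p$ is the required projection.
\end{proof}

\begin{prop}\label{monoid}
The algebra $D$ has real rank zero, and the map $\Cu(A)\to V(D)$, $x\mapsto\ol x$, is onto. Moreover, $\ol x=\ol y$ if and only if $x+\theta'=y+\theta$ for some thin classes $\theta,\theta'$.
\end{prop}
\begin{proof}
Let $\pi$ be the quotient map modulo $L$. If $\Theta$ is thin, then $D(H_A\oplus\Theta)=D$. Given a self-adjoint $z\in\BB(H_A)$ and $\delta>0$, apply Lemma~\ref{interp} to $c=f(z)$, where $f$ increases from $0$ on $(-\infty,-\delta]$ to $1$ on $[\delta,\infty)$. The resulting projection $p$ is $1$ on $\{z>\delta\}$ and $0$ on $\{z<-\delta\}$. Therefore
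\[
(z-\delta)_+-(-z-\delta)_++\delta(2p-1)
\]
is invertible and within $2\delta$ of $z\oplus0$. So $D$ has real rank zero. If $\pi(z)=2e-1$ for a projection $e$, and $\delta<1$, then $\pi(p)=e$. Since $H_A^n\cong H_A$, this proves surjectivity.

Suppose $\ol E=\ol F$, and lift an equivalence to a contraction $v\in\BB(E,F)$. The ideal $L$ is generated by the projection onto any noncompact thin module. So there are a thin $\Theta$ and $b\in\BB(E,\Theta)$ with $v^*v+b^*b$ invertible. The range of $(v,b)\colon E\to F\oplus\Theta$ is then a complemented copy of $E$. The projection onto its complement vanishes modulo $L$, so the complement is thin. The converse is Lemma~\ref{tails}(c).
\end{proof}

\section{Decomposition of bounded modules}

An embedding $W\emb G^N$ need not be adjointable, so it gives no direct relation between the projections of $W$ and $G$. In this section we obtain such a relation from an approximate refinement property. We isolate the property because it will be verified twice, by different arguments.

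\begin{defi}
We say that $A$ has {\bf property (R)} if, for each module $F\ne0$, there are a module $G\ne0$ and modules $F_n$ with $\bigoplus_nF_n\emb F$ such that the following holds. Whenever $Z'\Subset Z\emb G$, $Z\oplus W\emb X\oplus Y$ and $n\in\NN$, there are modules $X_0,X_1,Y_0,Y_1$ with
\begin{gather*}
Z'\emb X_0\oplus Y_0,\qquad W\emb X_1\oplus Y_1,\\
X_0\oplus X_1\emb X\oplus F_n,\qquad Y_0\oplus Y_1\emb Y\oplus F_n .
\end{gather*}
\end{defi}

We use the division of a multiplier into even and odd blocks, which goes back to Elliott \cite{El}. On any module $W$, functional calculus with a strictly positive compact operator gives positive $g_n\in\KK(W)$ such that
\begin{equation}\label{blocks}
\sum_ng_n^2=1\ \text{ strictly},\qquad g_ng_m=0\ \text{ for }|n-m|\ge2 .
\end{equation}

\begin{prop}\label{decomp}
Suppose that $A$ has property {\rm(R)}. If $W$ is bounded and $U\ne0$, then $W$ is a direct summand of $U_1\oplus\dots\oplus U_m$ for some modules $U_i\emb U$.
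\end{prop}
\begin{proof}
Let $\mathcal I(X)$ be the closed ideal of $\BB(H_A)$ generated by the projections $P$ with $PH_A\emb X$. We show that, for bounded $X,Y$ and $F\ne0$,
\begin{equation}\label{ideals}
\mathcal I(X\oplus Y)\subseteq\mathcal I(X\oplus F)+\mathcal I(Y\oplus F).
\end{equation}
This suffices. Indeed, choose a bounded $E\ne0$ with $E^2\emb U$, then $N$ with $W\emb E^N$, and then $F\ne0$ with $F^N\emb E$. Iterating \eqref{ideals} gives $\mathcal I(E^N)\subseteq\mathcal I(E\oplus F^N)\subseteq\mathcal I(U)$. A projection in $\mathcal I(U)$ is subequivalent to a finite direct sum of generators.

To prove \eqref{ideals}, let $G$ and $F_n$ be given by (R), and let $V\emb X\oplus Y$. As $V$ is bounded, we may regard it as a submodule of some $G^N$, with coordinate projections $P_i$. Take $g_n\in\KK(V)$ as in \eqref{blocks}. Each $g_nP_ig_n$ belongs to $\KK(V)$, and its closed range embeds in $G$. Grouping these operators by $i$ and by the parity of $n$, we write $1_V$ as a sum of $2N$ operators of the form $d=\sum_nd_n$. Here the $d_n$ are positive and compact, with mutually orthogonal closed ranges $Z_n\emb G$. It is enough to show that $(d-\delta)_+$ belongs to the right side of \eqref{ideals} for $\delta>0$.

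Put $Z_n'=\{d_n>\delta\}$, $X^{(1)}=X$ and $Y^{(1)}=Y$. Given $\bigoplus_{m\ge n}Z_m\emb X^{(n)}\oplus Y^{(n)}$, property (R) provides modules with
\begin{gather*}
Z_n'\emb X_0^n\oplus Y_0^n,\qquad\bigoplus_{m>n}Z_m\emb X^{(n+1)}\oplus Y^{(n+1)},\\
X_0^n\oplus X^{(n+1)}\emb X^{(n)}\oplus F_n,\qquad Y_0^n\oplus Y^{(n+1)}\emb Y^{(n)}\oplus F_n .
\end{gather*}
Composing the embeddings, we find that $X'=\bigoplus_nX_0^n\emb X\oplus F$ and $Y'=\bigoplus_nY_0^n\emb Y\oplus F$. Let $\iota_n$ be the embedding of $Z_n'$ in $X_0^n\oplus Y_0^n$. The maps $\iota_n(d_n-\delta)_+^{1/2}$ are compact, and they add up to an adjointable operator $v\colon V\to X'\oplus Y'$ with $v^*v=(d-\delta)_+$. This proves \eqref{ideals}.
\end{proof}

\begin{lem}\label{Rsr}
If $A$ has stable rank one, then it has property {\rm(R)}.
\end{lem}
\begin{proof}
Let $G$ be any nonzero module, and choose $F_n=\Theta_n^4$ with $\Theta_n$ thin and noncompact, using Lemma~\ref{thin}(a). Fix $n$ and put $\eps=[\Theta_n]$. In terms of classes, we are given $z'\ll z$ and $z+w\le x+y$. We use the three parts of Lemma~\ref{thin} freely.

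Take a thin $r$ with $z'\le r\le z$, and $r'\ll r$ with $r\le r'+\eps$. Since $r\le(r\wedge x)+y$, there is a thin $a\le r\wedge x$ with $r'\le a+y$. Write $r+\eps=a+b$. Then $b$ is thin and $a+b\le a+y+2\eps$, so $b\le y+3\eps$. Write $x+\eps=a+x_1$ and $y+4\eps=b+y_1$. Then
\[
(r+\eps)+w\le x+y+5\eps=(r+\eps)+x_1+y_1,
\]
whence $w\le x_1+y_1+\eps$. Let $X_0,X_1,Y_0,Y_1$ have classes $a$, $x_1+\eps$, $b$, $y_1$.
\end{proof}

\section{Extremal richness of corona algebras in the stable rank one case}

\emph{In this section $A$ again has stable rank one.} We first turn a failure of comparison into a module whose corona is not extremally rich. We then treat the infinite quasitraces, and combine the two arguments.

\begin{prop}\label{obstruction}
Suppose that $x$ is noncompact, $\wh x\le\wh y$ and $x\not\le y$. Then there is a thin $\theta\le x$ such that the module $W$ of class $w=\theta\wedge y$ has rank $\wh\theta$, and $D(W)$ is not isometrically rich.
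\end{prop}
\begin{proof}
Choose $x'\ll x$ with $x'\not\le y$. As $x$ is noncompact, there are $t,t'\ne0$ and a thin $\theta$ with $x'+t\le\theta$ and $\theta+t'\ll x$. Take $\ell$ with $\theta\le\ell t'$. Since $\wh x\le\wh y$, \cite[Proposition 2.2.6]{Ro} gives $M,N$ with $M/N>\ell/(\ell+1)$ and $M(\theta+t')\le Ny$. Then
\[
N\ell\,\theta\le M(\ell+1)\theta\le M\ell(\theta+t')\le N\ell\,y .
\]
So $n\theta\le ny$ for some $n\ge2$. By distributivity, $nw$ is the infimum of the classes $j\theta+(n-j)y$ for $0\le j\le n$. The term with $j=0$ is redundant, and therefore
\begin{equation}\label{idem}
nw=\theta+(n-1)w .
\end{equation}
The module $W$ is bounded, because $w\ll x$. In particular \eqref{idem} gives $\wh w=\wh\theta$.

The class $w$ is not thin. Otherwise, from $\theta+(n-1)w\le y+(n-1)w$ we would get $x'+t\le\theta\le y+\eps$ for every $\eps\ne0$. Taking $\eps\ll t$ would give $x'\le y$ by Theorem~\ref{known}(b).

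Thus $D(W)\ne0$, and by \eqref{idem} its unit has a properly infinite multiple. Suppose that $D(W)$ is isometrically rich, and let $\eps\ne0$. Proposition~\ref{decomp} and Lemma~\ref{Rsr} give $\ol w\le\ol{u_1}+\dots+\ol{u_m}$ with $u_i\le\eps$. Since $D$ has real rank zero, $V(D)$ has Riesz decomposition \cite{Zh}. So the unit of $D(W)$ is a sum of projections $p_i$ with $[p_i]\le\ol{u_i}$.

By Lemma~\ref{iso}(c), $D(W)$ has a unique maximal ideal, so some $p_i$ is full. This $p_i$ has a properly infinite multiple, and hence is properly infinite. It follows that $\ol w\le[p_i]\le\ol{u_i}$. By Lemma~\ref{tails}(b), some tail of $W$ has class at most $2\eps$. As $\eps$ was arbitrary, $W$ is thin, a contradiction.
\end{proof}

\begin{lem}\label{attau}
Let $\tau\in\de K$ and $x,y\in\Cu(A)$, with $\wh y(\tau)=\infty$. Then $\ol x=\ol a+\ol b$ for some $a,b\in\Cu(A)$ with $\ol a\le\ol y$ and $\wh b(\tau)<\infty$.
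\end{lem}
\begin{proof}
Fix noncompact thin classes $\eps_n$, $n\ge0$, with thin sum $\eps$. Write $x=\sup_n\theta_n$, with $0=\theta_0\le\theta_1\le\cdots$ thin. By Lemma~\ref{thin}(c), $\theta_{n+1}+\eps_n=\theta_n+r_n$ for some $r_n$, necessarily thin. By induction $\sum_{n\le m}r_n=\theta_{m+1}+\sum_{n\le m}\eps_n$, so $x+\eps=\sum_nr_n$. Likewise $y+\eps=\sum_nt_n$ with $t_n$ thin. Since $\wh y(\tau)=\infty$, we may group consecutive terms so that $\wh{t_n}(\tau)\ge\wh{r_n}(\tau)$.

By Theorem~\ref{known}(d) there are thin $a_n\le r_n\wedge t_n$ with $\wh{a_n}(\tau)>\wh{r_n}(\tau)-2^{-n}$. Write $r_n+\eps_n=a_n+b_n$ and $t_n+\eps_n=a_n+c_n$. Summing over $n$ gives $x+2\eps=a+b$ and $y+2\eps=a+c$, with $\wh b(\tau)\le2+\wh\eps(\tau)$.
\end{proof}

\begin{theor}\label{main}
Let $A$ be a simple, separable, nonunital, nonelementary \Cst\ of stable rank one, and let $h=[A]\in\Cu(A)$. Then $\mul/A$ is extremally rich if and only if the following conditions hold.
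\begin{itemize}
\item[(i)] At most one $\tau\in\de K$ is infinite.
\item[(ii)] If $\tau\in\de K$ is infinite, then $e+h=\theta+h$ for some thin $\theta$ and some $e\in\Cu(A)$ with $\wh e(\tau)=\infty$.
\item[(iii)] If $x$ is noncompact, $\wh x\le\wh y$ and $x+h\le y+h$, then $x\le y$.
\end{itemize}
\end{theor}
\begin{proof}
By Lemma~\ref{reduce}, we must decide when $B=D(A)$ is isometrically rich.

Assume (i)--(iii). As $B$ is a corner of $D$, it has real rank zero, and it suffices to verify Lemma~\ref{iso}(d). Let $\ol h=\ol f+\ol g=\ol f+\ol k$. Then $\ol g+\ol h=\ol k+\ol h$. By Proposition~\ref{monoid}, after adding thin classes to $g$ and $k$, we may assume that they are noncompact and that $g+h=k+h$. Thus $\wh g$ and $\wh k$ agree at every extremal quasitrace that is not infinite. If they agree on all of $\de K$, then $g=k$ by (iii).

Otherwise, by symmetry, $\wh g(\tau)<\wh k(\tau)$ at the unique infinite $\tau\in\de K$. Let $c$ have constant rank $\wh k(\tau)-\wh g(\tau)\in(0,\infty]$. With $e$ and $\theta$ as in (ii), put $e'=e\wedge(\theta+c)$. By Theorem~\ref{known},
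\[
e'+h=\theta+h,\qquad\wh{e'}(\tau)=\wh\theta(\tau)+\wh c(\tau).
\]
Hence $(g+e')+h=(k+\theta)+h$, and the ranks of $g+e'$ and $k+\theta$ agree on $\de K$, including at $\tau$. By (iii), $g+e'=k+\theta$. So $\ol g\le\ol k$, as required.

Conversely, let $B$ be isometrically rich. Suppose that (iii) fails for $x,y$, and take $\theta$ and $w=[W]$ from Proposition~\ref{obstruction}. Then
\[
w+h=(\theta+h)\wedge(y+h)=\theta+h .
\]
So $\ol w\le\ol h$, and $D(W)$ is isomorphic to a corner of $B$. This contradicts Lemma~\ref{iso}(a).

For an infinite $\tau\in\de K$, let $I_\tau$ be the intersection with $B$ of the closed ideal of $D$ generated by the projections of class $\ol x$ with $\wh x(\tau)<\infty$. Thin classes have finite rank. So, by Proposition~\ref{monoid}, a projection of $B$ with class $\ol x$ lies in $I_\tau$ exactly when $\wh x(\tau)<\infty$. Hence $B/I_\tau\ne0$. Lemma~\ref{attau}, with $x=2h$ and $y=h$, shows that $B/I_\tau$ is properly infinite. By Lemma~\ref{iso}(a), $B$ has an isometry whose defect projection is not in $I_\tau$. Thus $\ol e+\ol h=\ol h$ for some $e$ with $\wh e(\tau)=\infty$. Adding a thin class to $e$ gives (ii).

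Finally, suppose that $\sigma\ne\tau$ are both infinite and extremal. Since $K$ is a simplex, there are strictly positive continuous affine functions $f_n$ with $f_n(\tau)=1$ and $f_n(\sigma)=2^{-n}$ \cite[Chapter 11]{Go}. Let $y$ have rank $\sum_nf_n$. Lemma~\ref{attau} gives $\ol h=\ol a+\ol b$ with $\wh b(\tau)<\infty$ and $\ol a\le\ol y$, so that $\wh a(\sigma)<\infty$. Then $I_\sigma+I_\tau=B$, contrary to Lemma~\ref{iso}(b). This proves (i).
\end{proof}

\begin{corol}\label{pure}
Let $A$ be as in Theorem~\ref{main}, and consider the condition
\begin{itemize}
\item[(P)] either no $\tau\in\de K$ is infinite, or exactly one is and the complementary face of $\{\tau\}$ is closed.
\end{itemize}
If $\mul/A$ is extremally rich, then {\rm(P)} holds. If $A$ has strict comparison, the converse is also true.
\end{corol}
\begin{proof}
Strict comparison implies (iii), so we need only compare (ii) with closedness of the complementary face $F$ of a unique infinite $\tau\in\de K$.

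If (ii) holds, then $\wh e=\wh\theta$ on $\de K\setminus\{\tau\}$. By lower semicontinuity, $\wh e$ is bounded on the closed convex hull of this set, which is $\ol F$ \cite[Lemma 3.7]{Pe}. Every point outside $F$ has a nonzero component along $\tau$, so $\wh e$ is infinite there. Hence $\ol F=F$.

If $F$ is closed, there is a continuous affine $\varphi\ge0$ with $\varphi(\tau)=1$ and $\varphi|_F=0$ \cite[Corollary 11.27]{Go}. Take a thin $\theta\ne0$, and $e$ of rank $\sup_n(\wh\theta+n\varphi)$. The noncompact classes $e+h$ and $\theta+h$ have the same rank, so they are equal under strict comparison.
\end{proof}

A simple, separable, stably finite, pure \Cst\ has strict comparison, and has stable rank one by \cite{Lin3}. So (P) decides extremal richness of the corona for all nonunital algebras of this kind, in particular for the $\mathcal Z$-stable ones. Without strict comparison, the quasitraces and the scale function cannot decide it.

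\begin{corol}\label{sharp}
Suppose that $A$ has stable rank one and fails strict comparison. Then $A\otimes\KK$ has nonunital hereditary subalgebras $A_1,A_2$ with the same finite, continuous scale function on $K$, such that the corona of $A_1$ is purely infinite simple and the corona of $A_2$ is not extremally rich.
\end{corol}
\begin{proof}
Proposition~\ref{obstruction} provides $\theta$ and $w$. Let $\eps$ be thin and noncompact, and let $A_1,A_2$ correspond to $\theta+\eps$ and $w+\eps$. Apply Lemmas~\ref{tails}(c) and~\ref{reduce}.
\end{proof}

This applies, for example, to the algebras of Villadsen \cite{Vi}.

\section{Extremal richness of stable corona algebras and of multiplier algebras}

We now drop the assumption on the stable rank. \emph{Up to Theorem~\ref{stable}, we assume instead that $Q(H_A)$, the corona of $A\otimes\KK$, is extremally rich.} Then $Q(H_A)$ and $D$ are isometrically rich. Since $H_A\oplus E\cong H_A\cong H_A\oplus F$, Lemma~\ref{iso}(d) gives
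\begin{equation}\label{total}
E\preccurlyeq F\quad\text{or}\quad F\preccurlyeq E\qquad\text{for all modules }E,F .
\end{equation}
We shall deduce first that bounded modules are thin, and then that they are comparable up to arbitrarily small errors.

Let $\mathcal N(E)$ be the class of modules $V$ that have a sequence of tails $V_j$ with $\bigoplus_jV_j\emb E$.

\begin{lem}\label{levels}
Let $a$ be a positive compact operator whose closed range embeds in $E$. Then $\{a>t\}\in\mathcal N(E)$ for all but countably many $t>0$.
\end{lem}
\begin{proof}
Put $E_t=\{a>t\}$ and $S_t=\{s>0:E_t\preccurlyeq E_s\}$. At most $n$ values of $t$ satisfy $|S_t|\le n$, because by \eqref{total} any $n+1$ of the modules $E_t$ include a least one. So $S_t$ is infinite for all but countably many $t$. For such $t$, choose $s_j\in S_t$ and pairwise disjoint intervals $(s_j,s_j+\delta_j)$. The modules $\{s_j<a<s_j+\delta_j\}$ are mutually orthogonal. The $j$th one is a tail of $E_{s_j}$, so it contains a copy of a tail of $E_t$ by Lemma~\ref{tails}(a).
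\end{proof}

\begin{lem}\label{Rstable}
The algebra $A$ has property {\rm(R)}.
\end{lem}
\begin{proof}
Given $F\ne0$, we first find $G\ne0$ and $\bigoplus_nF_n\emb F$ such that each module in $\mathcal N(G)$ has, for every $n$, a tail of class at most $[F_n]$. If all modules in $\mathcal N(F)$ are thin, take $G=F$ and any orthogonal nonzero submodules $F_n$. Otherwise let $V\in\mathcal N(F)$ be not thin, with tails $F_n$ such that $\bigoplus_nF_n\emb F$. Choose $G\ne0$ in which no tail of $V$ embeds. If $V'\in\mathcal N(G)$, then $V\preccurlyeq V'$ is impossible by Lemma~\ref{tails}(a). So $V'\preccurlyeq V$, and each $F_n$ contains a copy of a tail of $V'$.

Now let $Z\oplus W\subseteq X\oplus Y$ and $Z'\Subset Z\emb G$. Let $z\in\KK(Z)$ be a positive contraction that is $1$ on $Z'$. Let $a\in\KK(X)$ and $b\in\KK(Y)$ be its diagonal entries. Their closed ranges embed in $Z$, hence in $G$. By Lemma~\ref{levels} and the choice of $G$, every open interval in $(0,1)$ contains an open interval $I$ with $[\{a\in I\}]\le[F_n]$, and similarly for $b$. Applying this to $a$, then to $b$, and shrinking the intervals, we find $t\in(0,1)$ and $\delta>0$ with
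\[
\{|a-t|<2\delta\}\emb F_n,\qquad\{|b-(1-t)|<2\delta\}\emb F_n .
\]
Set
\begin{align*}
X_0&=\{a>t-\delta\},&Y_0&=\{b>1-t-\delta\},\\
X_1&=\{a<t+\delta\},&Y_1&=\{b<1-t+\delta\}.
\end{align*}
Since $X_0\emb\{a>t+\delta\}\oplus\{|a-t|<2\delta\}$, we have $X_0\oplus X_1\emb X\oplus F_n$. In the same way, $Y_0\oplus Y_1\emb Y\oplus F_n$.

Let $\xi=\xi_1+\xi_2\in W$, with $\xi_1\in X$ and $\xi_2\in Y$. As $z\xi=0$, we have
\[
z^{1/2}\xi_1=-z^{1/2}\xi_2=z^{1/2}\bigl(t\xi_1-(1-t)\xi_2\bigr).
\]
Consequently
\[
\langle\xi_1,a\xi_1\rangle=\langle\xi_2,b\xi_2\rangle\le t^2\langle\xi_1,\xi_1\rangle+(1-t)^2\langle\xi_2,\xi_2\rangle .
\]
This says that $\langle\xi,m\xi\rangle\le0$ for $m=t(a-t)\oplus(1-t)(b-(1-t))$. For $\eta>0$, the operator $(\eta-m)_+^{1/2}$ is therefore bounded below on $W$. Its range lies in $X_1\oplus Y_1$ when $\eta$ is small, so $W\emb X_1\oplus Y_1$. The same argument, with $1-z$ and $1-t$ in place of $z$ and $t$, gives $Z'\emb X_0\oplus Y_0$.
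\end{proof}

\begin{lem}\label{arch}
If $W$ is bounded and $n\ol V\le\ol W$ for all $n$, then $V$ is thin. In particular, all modules in $\mathcal N(W)$ are thin.
\end{lem}
\begin{proof}
Let $\eps\ne0$. By Proposition~\ref{decomp} and \eqref{total}, $\ol W\le m\ol U$ for some $m$ and some $U$ with $[U]\le\eps$. We claim that $\ol V\le\ol U$. By \eqref{total} we may suppose $\ol U\le\ol V$. Then $2m\ol U\le\ol W\le m\ol U$, so $2\ol U\le\ol U$ by Lemma~\ref{iso}(c), and $\ol V\le m\ol U\le\ol U$. By the claim and Lemma~\ref{tails}(b), $V$ has a tail of class at most $2\eps$. So $V$ is thin.

For the last assertion, observe that $V\preccurlyeq\bigoplus_jV_j$ for any sequence of tails $V_j$ of $V$. Indeed, fix a strictly positive $a\in\KK(V)$, and $\delta_j$ strictly decreasing to $0$ with $\{a<\delta_j\}\emb V_j$. Choose nonnegative $f_j\in C_c((\delta_{j+2},\delta_j))$ with $\sum_jf_j^2=1$ on $(0,\delta_2]$. The compact maps $f_j(a)\colon V\to V_j$ define an adjointable $v$ with $1-v^*v$ compact. Dividing the indices into $n$ infinite sets, we obtain $V^n\preccurlyeq\bigoplus_jV_j$ for every $n$. If this direct sum embeds in $W$, it is bounded, and the first part applies.
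\end{proof}

\begin{lem}\label{baire}
If $Z=\bigoplus_nZ_n$ with every $Z_n$ thin, then $2\ol Z\le\ol Z$.
\end{lem}
\begin{proof}
Regard $Z$ as a direct summand of $H_A$. For $S\subseteq\NN$, let $P_S$ be the projection onto $\bigoplus_{n\in S}Z_n$, and let $z_S$ be its class in $V(D)$. Consider
\[
\mathcal R=\{S\subseteq\NN:z_S\le z_{\NN\setminus S}\}\subseteq2^{\NN}.
\]
Fix a positive $l$ that generates $L$ as a closed ideal. Then $S\in\mathcal R$ if and only if $P_S=v^*P_{\NN\setminus S}v+\sum_iw_i^*lw_i$ for some $v$ and finitely many $w_i$ in $\BB(H_A)$. Closed balls of $\BB(H_A)$ are Polish in the strict topology, and $S\mapsto P_S$ is strictly continuous. So $\mathcal R$ is analytic, and has the Baire property.

As the $Z_n$ are thin, $\mathcal R$ is invariant under finite changes. By the topological zero-one law \cite[8.47]{Ke}, it is meagre or comeagre. By \eqref{total}, $\mathcal R$ and its image under complementation cover $2^\NN$, so $\mathcal R$ is comeagre.

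Identify $3^\NN$ with the set of partitions $\NN=S_1\sqcup S_2\sqcup S_3$. The three maps $(S_1,S_2,S_3)\mapsto\NN\setminus S_i$ are continuous and open. Hence some partition has $\NN\setminus S_i\in\mathcal R$ for all $i$. With $z_i=z_{S_i}$, this says that each $z_i$ dominates the sum of the other two. Therefore $2z_1\le z_2+z_3\le z_1$, and $2\ol Z\le4z_1\le z_1\le\ol Z$.
\end{proof}

\begin{prop}\label{allthin}
Every bounded module is thin.
\end{prop}
\begin{proof}
Let $W$ be bounded. By \eqref{blocks}, $1_W$ is the sum of two operators $d=\sum_nd_n$, with the $d_n$ positive, compact and mutually orthogonal. By Lemmas~\ref{levels} and~\ref{arch}, there are arbitrarily small $\delta>0$ for which all $Z_n=\{d_n>\delta\}$ are thin. Their direct sum $Z$ is bounded, so it is thin by Lemmas~\ref{baire} and~\ref{arch}. Now $(d-\delta)_+=v^*v$ for the adjointable map $v=((d_n-\delta)_+^{1/2})_n\colon W\to Z$. So $(d-\delta)_+\in L(W)$, and it follows that $1_W\in L(W)$.
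\end{proof}

\begin{prop}\label{compare}
If $X,Y$ are bounded and $\eps\ne0$, then $[X]\le[Y]+\eps$ or $[Y]\le[X]+\eps$.
\end{prop}
\begin{proof}
It suffices to prove this with $4\eps$ in place of $\eps$. Take $\eps_n$ as in \eqref{eps}. We remove common submodules from $X_1=X$ and $Y_1=Y$ one at a time, and use lower case letters for classes.

At stage $k$, take the least $m\le k$ such that some module $G$ with $[G]\not\le\eps_m$ embeds in both $X_k$ and $Y_k$, and fix such a $G$. If there is no such $m$, let $G=0$. Let $a\in\KK(G)$ be strictly positive. As $G$ is thin, we can choose $t>0$ so small that $[\{0<a<2t\}]\le\eps_k$ and, when $G\ne0$, the module $G_k=\{a>t\}$ has $g_k\not\le\eps_m$. Let $X_{k+1}$ and $Y_{k+1}$ be the modules $\{a<t\}$ computed in $X_k$ and in $Y_k$. They are orthogonal to the respective copies of $G_k$, and
\[
x_k\le g_k+\eps_k+x_{k+1},\qquad y_k\le g_k+\eps_k+y_{k+1}.
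\]

The module $\bigoplus_kG_k$ embeds in both $X$ and $Y$, so it is thin. Hence the sequence $\nu_k=\sum_{j\ge k}(g_j+\eps_j)$ is null. By the choice of $G_k$, for each $m$ and all large $l$, every module that embeds in both $X_l$ and $Y_l$ has class at most $\eps_m$. Passing to suprema, the same bound holds for every $z\le x_l,y_l$. Moreover, for $l\ge k$,
\[
x_k\le x_l+\nu_k,\quad y_k\le y_l+\nu_k,\quad x\le y+\eps+x_l,\quad y\le x+\eps+y_l .
\]

Choose $k_1<k_2<\cdots$ with $\sum_i\nu_{k_i}\le\eps$. By \eqref{total} and symmetry, we may assume that $\bigoplus_iX_{k_i}\preccurlyeq\bigoplus_iY_{k_i}$. Then $x_k\le\sum_iy_{k_i}$ for some $k$, by Lemma~\ref{tails}(a). Since $X_k$ is thin, $x_k\le\sum_{i\le M}y_{k_i}+\eps$ for some $M$. Therefore
\[
x_l\le x_k\le My_l+2\eps\qquad\text{for all large }l,
\]
where $M$ does not depend on $l$. Choose $m$ with $M\eps_m\le\eps$. For large $l$, (O6) shows that every $x'\ll x_l$ is at most $M\eps_m+2\eps$. Thus $x_l\le3\eps$, and $x\le y+4\eps$.
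\end{proof}

\begin{theor}\label{stable}
Let $A$ be a simple separable \Cst. Then $\mathcal M(A\otimes\KK)/(A\otimes\KK)$ is extremally rich if and only if one of the following holds:
\begin{itemize}
\item[(a)] $A$ is elementary;
\item[(b)] $A$ is purely infinite;
\item[(c)] $A$ has strict comparison and, up to scalars, exactly one nonzero densely finite lower semicontinuous $2$-quasitrace.
\end{itemize}
\end{theor}
\begin{proof}
In cases (a) and (b) the corona is purely infinite simple (see \cite{Lin2}), hence extremally rich. A nonelementary algebra as in (c) has stable rank one by \cite[Theorems 1.1 and 5.9]{FL}, so Corollary~\ref{pure} applies to $A\otimes\KK$.

Conversely, suppose that the corona is extremally rich and that $A$ is not elementary. If $K=\emptyset$, then $A\otimes\KK$ contains an infinite projection $p$ \cite{BC,BH}. The bounded module $pH_A$ then contains $G^\infty\cong H_A$ for some $G\ne0$. By Proposition~\ref{allthin}, $H_A$ is thin. Each of its tails contains a copy of $H_A$, so $\Cu(A)=\{0,\infty\}$ and $A$ is purely infinite.

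Otherwise fix $\tau\in K$. We show that $\wh x(\tau)<\wh y(\tau)$ implies $x\le y$. Choose $0\ne\eps\ll\eps'\le y$ with $\wh x(\tau)+2\wh{\eps'}(\tau)<\wh y(\tau)$. By (O5) there is $z$ with $\eps+z\le y\le\eps'+z$. So there is a bounded module $Y$ whose class $y'\le z$ satisfies $\wh{y'}(\tau)>\wh x(\tau)+\wh\eps(\tau)$. If $x'\le x$ is the class of a bounded module, then $y'\not\le x'+\eps$. Proposition~\ref{compare} gives $x'\le y'+\eps\le y$. Taking the supremum over $x'$, we get $x\le y$.

In particular $A$ has strict comparison. Let $\sigma\in K$, and let $x,y$ be classes of nonzero bounded modules. Whenever $n\wh x(\tau)<m\wh y(\tau)$, we have $nx\le my$, and so $n\wh x(\sigma)\le m\wh y(\sigma)$. Exchanging $x$ and $y$, we conclude that $\wh x(\sigma)/\wh y(\sigma)=\wh x(\tau)/\wh y(\tau)$. Thus $d_\sigma$ is proportional to $d_\tau$, and $\sigma=\tau$.
\end{proof}

We finish with the multiplier algebra. The following extends \cite[Proposition 3.14]{Pe} to all simple separable algebras.

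\begin{prop}
Let $A$ be a simple, separable, nonunital \Cst. Then $\mul$ is extremally rich if and only if $A$ is elementary or purely infinite.
\end{prop}
\begin{proof}
Von Neumann algebras are extremally rich, and the purely infinite case is \cite[Corollary 3.8]{LO}. Suppose that $\mul$ is extremally rich and that $A$ is neither elementary nor purely infinite. Extremal richness passes to ideals, matrix algebras and corners \cite{BP}. So $A$ is extremally rich, and therefore has stable rank one.

Let $\Theta$ be a noncompact thin module. Its projection lies in $L$, and hence in the ideal generated by the projection of the noncompact module $A$. So $\BB(\Theta)$ is a corner of some $M_n(\mul)$, and is extremally rich. It is also prime. It is finite, because $\Theta\cong\Theta\oplus E$ forces $E$ to have rank zero. Thus $\BB(\Theta)$ has stable rank one. This is impossible, since its quotient $Q(\Theta)$ is purely infinite.
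\end{proof}

\end{document}
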